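\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ra}{\Rightarrow}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\udim}{udim}

\begin{document}

\title{Narrow ideals and generalized Krull domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a nonzero ideal of a domain \emph{narrow} if every $w$-ideal containing it is a finite intersection of irreducible ideals. The $t$-super rigid ideals of Houston and Zafrullah are narrow, but so is every nonzero ideal of a Noetherian domain. We show that a maximal $t$-ideal of an integrally closed domain is $t$-super potent as soon as it contains a finitely generated narrow ideal. We then remove the rigidity and invertibility hypotheses from the Houston--Zafrullah characterization of generalized Krull domains: a domain is generalized Krull if and only if it is completely integrally closed and each maximal $t$-ideal contains a narrow $t$-ideal of finite type. There is a version without finite generation, and in $t$-dimension one it suffices to decompose a single divisorial ideal inside each maximal $t$-ideal. In arbitrary $t$-dimension we obtain analogous characterizations of $t$-potent P$v$MDs and of rings of Krull type. Examples show that the natural further weakenings are false.
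\end{abstract}

\maketitle

\section*{Introduction}

In a Noetherian domain every ideal is a finite intersection of irreducible ideals, and a completely integrally closed Noetherian domain is a Krull domain. A nondiscrete rank-one valuation domain is not Noetherian, but it too is completely integrally closed and has such decompositions, since its proper ideals are all irreducible. It is a \emph{generalized Krull domain} in the sense of Ribenboim, that is, a locally finite intersection of essential rank-one valuation domains. We show in this paper that irreducible decompositions, even when they are required only above a certain level, characterize generalized Krull domains among completely integrally closed domains.

We first fix terminology. Let $R$ be a domain, not a field, with quotient field $K$ and integral closure $R'$. For a nonzero fractional ideal $I$, write $I^{-1}=(R:_KI)$ and $I^v=(I^{-1})^{-1}$, and let $I^t$ be the union of the $J^v$ with $J\subseteq I$ nonzero and finitely generated. The ideal $I$ is \emph{divisorial} if $I=I^v$, a \emph{$t$-ideal} if $I=I^t$, and a $t$-ideal of \emph{finite type} if $I=J^t$ with $J$ finitely generated. The $w$-operation is given by $I^w=\bigcap IR_M$, where $M$ runs over the maximal $t$-ideals. One has $R=\bigcap R_M$, $I^w\subseteq I^t$, and $I^wR_M=IR_M$; see \cite{ac,g}. We call $I$ \emph{$t$-invertible} if $(II^{-1})^t=R$ and \emph{$v$-invertible} if $(II^{-1})^v=R$. If all nonzero finitely generated ideals are $t$-invertible (respectively, $v$-invertible), then $R$ is a \emph{P$v$MD} (respectively, a \emph{$v$-domain}). Equivalently, $R$ is a P$v$MD if each $R_M$ is a valuation domain. Completely integrally closed domains and P$v$MDs are $v$-domains, and $v$-domains are integrally closed. If all maximal $t$-ideals have height one, $R$ has \emph{$t$-dimension one}.

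Following Houston and Zafrullah \cite{hz}, who built on \cite{aaz,acz}, a nonzero finitely generated ideal $I$ is \emph{$t$-rigid} if exactly one maximal $t$-ideal contains it, and it is \emph{$t$-super rigid} if, moreover, all finitely generated ideals containing $I$ are $t$-invertible. A maximal $t$-ideal that contains such an ideal is \emph{$t$-potent} or \emph{$t$-super potent}, respectively, and the same words are applied to $R$ when they apply to all its maximal $t$-ideals. The corresponding notions for maximal ideals and ordinary invertibility carry the prefix $d$. The main theorem of \cite{hz} says that generalized Krull domains are exactly the $t$-super potent domains of $t$-dimension one, and also exactly the completely integrally closed $t$-super potent domains. Anderson and Zafrullah \cite{az} recast this in terms of factorization of principal ideals, and Xing, Anderson, and Zafrullah \cite{xaz} gave an analogue for almost valuation domains. These results all assume both rigidity and some form of $t$-invertibility. We assume neither. We call a nonzero ideal \emph{narrow} if each $w$-ideal containing it is a finite intersection of irreducible ideals, and we derive both properties from narrowness.

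Section~\ref{s:basic} contains the basic facts, including that $t$-super rigid ideals are narrow. In Section~\ref{s:local} we show how narrowness produces a super rigid ideal in a local domain. In Section~\ref{s:global} we prove that a maximal $t$-ideal of an arbitrary domain is $t$-super potent if and only if it contains a finitely generated narrow ideal $I$ with $I^{-1}\cap R'=R$ (Theorem~\ref{t:super}). We deduce that the rings of Krull type are exactly the $v$-domains in which each $w$-ideal is a finite intersection of irreducible ideals. Section~\ref{s:gk} contains the main result, Theorem~\ref{t:main}. It states in particular that $R$ is a generalized Krull domain if and only if $R$ is completely integrally closed and each maximal $t$-ideal consists of zero divisors modulo some narrow divisorial ideal. This includes both the completely integrally closed case of the theorem of Houston and Zafrullah and the theorem of Glaz and Vasconcelos \cite{gv} that a completely integrally closed domain with divisorial maximal $t$-ideals is a Krull domain. In $t$-dimension one, the same theorem requires a decomposition of only one ideal in each maximal $t$-ideal. In Section~\ref{s:ex} we show that this last improvement fails in higher dimension and that the integrality hypotheses cannot be traded for a conclusion about $R'$. We also answer a question from \cite{hz} on $d$-super potency.

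\section{Basic results on narrow ideals} \label{s:basic}

We begin by stating the results of \cite{hz} that we use.

\begin{theorem}[{\cite[Theorems 1.10, 2.2, and 5.9]{hz}}] \label{t:hz} Let $R$ be a domain.
\begin{enumerate}
\item A maximal $t$-ideal $M$ is $t$-super potent if and only if it is $t$-potent and $R_M$ is $d$-super potent.
\item If $(R,M)$ is local, then $R$ is $d$-super potent if and only if $R/P$ is a valuation domain for some prime $P\subsetneq M$ that is comparable to every ideal.
\item The following classes coincide: generalized Krull domains, $t$-potent P$v$MDs of $t$-dimension one, $t$-super potent domains of $t$-dimension one, and completely integrally closed $t$-super potent domains.
\end{enumerate}
\end{theorem}

We also need the elementary theory of Goldie dimension \cite[\S 6]{l}. For a module $N$, let $\udim N$ be the supremum of the $n$ such that $N$ contains a direct sum of $n$ nonzero submodules. It is finite if and only if $N$ contains no infinite direct sum of nonzero submodules, and $N$ is \emph{uniform} if $\udim N=1$. The dimension is additive on direct sums, subadditive on extensions, and unchanged by essential extensions. If $\udim N<\infty$, then $N$ has an essential submodule that is a finite direct sum of cyclic uniform modules, and every submodule of the same dimension as $N$ is essential. An ideal $B$ is a finite intersection of irreducible ideals if and only if $\udim R/B<\infty$. (We regard $R$ as the empty intersection.)

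Write $Z(N)$ for the set of zero divisors on $N$. This set is also unchanged by essential extensions. If $N$ is uniform, then $Z(N)$ is a prime ideal, and each of its finitely generated subideals annihilates a nonzero element of $N$. Clearing denominators shows that, for a prime $M$,
\begin{equation} \label{e:loc}
\udim_R N=\udim_{R_M}N_M \quad\text{whenever } Z(N)\subseteq M.
\end{equation}

A module is \emph{quotient finite dimensional} (q.f.d.) if all its quotients have finite Goldie dimension \cite{c}. The following observation is standard.

\begin{lemma} \label{l:irred} A q.f.d.\ module contains no infinite sequence $z_1,z_2,\ldots$ such that $z_n\notin\sum_{m\ne n}Rz_m$ for all $n$.
\end{lemma}
\begin{proof} Given such a sequence, put $N=\sum_m Rz_m$ and $N_n=\sum_{m\ne n}Rz_m$. The natural map $N\to\bigoplus_n N/N_n$ is well defined and surjective, and each summand is nonzero.
\end{proof}

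\begin{definition} A nonzero ideal $B$ of $R$ is \emph{narrow} if each $w$-ideal $C$ with $B\subseteq C\subseteq R$ is a finite intersection of irreducible ideals.
\end{definition}

Any ideal containing a narrow ideal is narrow, and a nonzero ideal $B$ is certainly narrow if $R/B$ is q.f.d.

\begin{lemma} \label{l:narrowloc} If $B$ is narrow, then $R_M/BR_M$ is a q.f.d.\ $R_M$-module for each maximal $t$-ideal $M$. The converse holds if $B$ is a nonzero ideal lying in only finitely many maximal $t$-ideals.
\end{lemma}
\begin{proof} If $C$ is an ideal of $R_M$ containing $B$, then $C\cap R$ is a $w$-ideal containing $B$, and $\udim R_M/C=\udim R/(C\cap R)$ by \eqref{e:loc}. This proves the first statement. For the converse, let $M_1,\ldots,M_n$ be the maximal $t$-ideals containing $B$. A $w$-ideal $C\supseteq B$ equals $\bigcap_i(CR_{M_i}\cap R)$, and each $R/(CR_{M_i}\cap R)$ has finite dimension by \eqref{e:loc}.
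\end{proof}

\begin{proposition} \label{p:sources} A nonzero ideal $I$ is narrow in each of the following cases.
\begin{enumerate}
\item The $w$-ideals containing $I$ satisfy the ascending chain condition.
\item $I$ is $t$-rigid, contained in the maximal $t$-ideal $M$, and there is an $n$ such that $JR_M$ can be generated by $n$ elements for each finitely generated ideal $J\supseteq I$.
\item $I$ is $t$-super rigid.
\end{enumerate}
\end{proposition}
\begin{proof} Since $w$ distributes over finite intersections, a reducible $w$-ideal is the intersection of two larger $w$-ideals. Hence (1) follows by Noetherian induction. In case (2), suppose that a quotient of $R_M/IR_M$ contains a direct sum of nonzero cyclic modules generated by the images of $x_0,\ldots,x_n\in R$. Then $(I,x_0,\ldots,x_n)R_M$ maps onto $(R_M/MR_M)^{n+1}$, which is impossible. Thus Lemma~\ref{l:narrowloc} applies. Finally, (3) is the case $n=1$ of (2).
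\end{proof}

\section{The local case} \label{s:local}

Our plan is to use finite Goldie dimension to find a valuation overring, and then to use the q.f.d.\ condition to show that the valuation governs divisibility among elements of small value. The first lemma extends the observation of Fuchs, Heinzer, and Olberding \cite{fho} that an integrally closed domain with $K/R$ uniform is a valuation domain. For related uses of compactness, see \cite{ol}.

\begin{lemma} \label{l:val} Let $T$ be an overring of $R$ with $T\cap R'=R$ and $\udim T/R=n<\infty$. Then $R=T\cap V_1\cap\cdots\cap V_m$ for some valuation overrings $V_i$ of $R$, with $m\le n$.
\end{lemma}
\begin{proof} We induct on $n$, the case $n=0$ being trivial. Let $U/R$ be a uniform submodule of $T/R$. For $x\in U\setminus R$, let $\mc Z(x)$ be the set of valuation overrings of $R$ that do not contain $x$. This is a closed subset of the quasi-compact space of all valuation overrings \cite[Ch.~VI, \S 17]{zs}, and it is nonempty because $x\notin R'$. Given $x,y\in U\setminus R$, uniformity provides $z\in(R+Rx)\cap(R+Ry)$ with $z\notin R$, and then $\mc Z(z)\subseteq\mc Z(x)\cap\mc Z(y)$. Hence some $V$ lies in every $\mc Z(x)$; that is, $U\cap V=R$. It follows that $\udim(T\cap V)/R<n$, and we apply the induction hypothesis to $T\cap V$.
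\end{proof}

For a nonzero ideal $J$, let $T(J)=\bigcup_n(R:_KJ^n)$ be its Nagata transform.

\begin{lemma} \label{l:transform} The module $T(J)/R$ is an essential extension of $J^{-1}/R$. In particular, if $J^{-1}\cap R'=R$, then $T(J)\cap R'=R$.
\end{lemma}
\begin{proof} If $x\in T(J)\setminus R$ and $n$ is least with $xJ^n\subseteq R$, then $xJ^{n-1}$ is contained in $J^{-1}$ but not in $R$.
\end{proof}

The next lemma is the only point in this section where the q.f.d.\ condition is used directly.

\begin{lemma} \label{l:compare} Let $(R,M)$ be a local domain, $V$ a valuation overring, and $b$ a nonzero element of $M$ such that $R/(bV\cap R)$ is q.f.d. Then there is a nonzero $c\in M$ such that, for all $r,s\in R$,
$$s\in rMV\quad\text{implies}\quad s\in rR+cV.$$
\end{lemma}
\begin{proof} Suppose not, and let $\nu$ be the valuation of $V$. Put $c_0=b$. Given a nonzero $c_{n-1}\in M$, choose $r_n,s_n\in R$ with
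$$s_n\in r_nMV\quad\text{and}\quad s_n\notin r_nR+c_{n-1}V.$$
Then $r_n$ and $s_n$ are nonzero, $\nu(s_n)<\nu(c_{n-1})$, and we can choose a nonzero $c_n\in M$ with $\nu(r_nc_n)\le\nu(s_n)$. Set $p_0=1$, $p_n=r_1\cdots r_n$, and $z_n=p_{n-1}s_n$. For $n\ge1$ we have
$$\nu(p_nc_n)\le\nu(z_n)<\nu(p_{n-1}c_{n-1}).$$
Therefore $b,z_1,\ldots,z_{n-1}\in p_{n-1}c_{n-1}V$, while $z_m\in p_nR$ for $m>n$. By Lemma~\ref{l:irred} there is an $n$ with
$$z_n\in(bV\cap R)+\sum_{m\ne n}Rz_m\subseteq p_nR+p_{n-1}c_{n-1}V.$$
Dividing by $p_{n-1}$ gives $s_n\in r_nR+c_{n-1}V$, a contradiction.
\end{proof}

Classically, a valuation domain that is irredundant in an intersection is shown to be a localization by assuming that its value group is rational; see \cite{ho}. The next result makes no assumption on the value group.

\begin{proposition} \label{p:core} Let $(R,M)$ be a local domain, and suppose that $R=A\cap V$, where $A\ne R$ is an overring and $V$ is a valuation overring. Assume that:
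\begin{enumerate}
\item[(a)] for each $b\in M$ there is an $x\in A\setminus R$ with $bx\in R$;
\item[(b)] for each $x\in A\setminus R$ there is a $b\in M$ with $bx\notin R$;
\item[(c)] $R/(R:_Rx_0)$ is q.f.d.\ for some $x_0\in A\setminus R$.
\end{enumerate}
Then $R$ is $d$-super potent.
\end{proposition}
\begin{proof} Let $\nu$ be the valuation of $V$. An element of $A$ lies outside $R$ exactly when its value is negative. By (a), $\nu$ is positive on $M$, so an element of $A$ of value $0$ is a unit of $R$.

By (b), choose $b\in M$ with $bx_0\notin R$. Then $(R:_Rx_0)\subseteq bV$, so $R/(bV\cap R)$ is q.f.d. Let $c$ be given by Lemma~\ref{l:compare}. Choose $x'\in A\setminus R$ with $cx'\in R$ and then $s\in M$ with $sx'\notin R$; thus $\nu(s)<\nu(c)$. Next choose $x\in A\setminus R$ with $sx\in R$. Two applications of (b) give $e,f\in M$ with $\nu(efx)<0$.

We claim that each $u\in R$ with $\nu(u)\le\nu(f)$ is a unit of $A$. Put $r=sxu\in R$. Then $\nu(re)=\nu(s)+\nu(eux)<\nu(s)$, so $s\in rMV$. Hence $s-ra\in cV$ for some $a\in R$. Dividing by $s$, we obtain $\nu(1-xua)>0$. Thus $xua$ is an element of $A$ of value $0$. It is therefore a unit, and the claim follows.

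Now let $J=(u_1,\ldots,u_n)$ be an ideal containing $f$, with $\nu(u_1)\le\nu(u_i)$ for all $i$. Then $\nu(u_1)\le\nu(f)$, so $u_i/u_1\in A\cap V=R$ for all $i$ by the claim. Hence $J=u_1R$, and $fR$ is $d$-super rigid.
\end{proof}

\begin{theorem} \label{t:local} Let $(R,M)$ be a local domain in which $M$ is a $t$-ideal. Suppose that $M$ contains a nonzero finitely generated ideal $I$ such that $I^{-1}\cap R'=R$, $\udim I^{-1}/R<\infty$, and $R/I^v$ is q.f.d. Then $R$ is $d$-super potent.
\end{theorem}
\begin{proof} Suppose first that $M^{-1}\ne R$. The $R/M$-vector space $M^{-1}/R$ is contained in $I^{-1}/R$ and so is finite dimensional. Hence $M^{-1}$ is a finitely generated $R$-module. If $MM^{-1}\subseteq M$, then $M^{-1}=(M:_KM)$ is a ring, whence $M^{-1}\subseteq I^{-1}\cap R'=R$, a contradiction. Thus $M$ is invertible and is itself $d$-super rigid.

Now suppose that $M^{-1}=R$. Among the finitely generated ideals $J$ with $I\subseteq J\subseteq M$, choose one for which $\udim J^{-1}/R$ is least, and put $T=T(J)$. Since $M$ is a $t$-ideal, $J^{-1}\ne R$. By Lemmas~\ref{l:val} and \ref{l:transform}, $R=T\cap V_1\cap\cdots\cap V_m$ for valuation overrings $V_i$. Take $m$ least; then $m\ge1$, and $A=T\cap V_2\cap\cdots\cap V_m$ satisfies $A\ne R$ and $R=A\cap V_1$.

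We verify the hypotheses of Proposition~\ref{p:core}. For $b\in M$, the submodule $(J+bR)^{-1}/R$ of $J^{-1}/R$ has the same dimension, by the choice of $J$. It is therefore essential in $T/R$ and meets $A/R$ nontrivially. This is (a). Condition (b) holds because $M^{-1}=R$. Finally, there is an $x_0\in(A\cap J^{-1})\setminus R$, and $(R:_Rx_0)\supseteq J^v\supseteq I^v$. This gives (c).
\end{proof}

\section{Super potency in arbitrary $t$-dimension} \label{s:global}

We treat two situations together. In both, $I=(a_1,\ldots,a_m)$ is a nonzero finitely generated ideal of $R$.
\begin{enumerate}
\item[(W)] $I^{-1}\cap R'=R$, and $B=I^w$.
\item[(T)] $R$ is a $v$-domain, and $B=I^t$.
\end{enumerate}
In either case $I^{-1}\cap R'=R$, and $B$ is a $w$-ideal with $I\subseteq B\subseteq I^v$. In the next lemma, the use of pairwise $t$-comaximal ideals to count maximal $t$-ideals follows \cite{dz}, and the argument for (3) is essentially that of \cite[Theorem 1.1]{acz}.

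\begin{lemma} \label{l:key} Assume {\rm (W)} or {\rm (T)}, and suppose that $B$ is a finite intersection of irreducible ideals. Then:
\begin{enumerate}
\item $I^{-1}/R$ embeds in $(R/B)^m$.
\item $I$ lies in only finitely many maximal $t$-ideals.
\item If $M$ is one of these, then $M$ is $t$-potent and $MR_M$ is a $t$-ideal of $R_M$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Map $x\in I^{-1}$ to the class of $(xa_1,\ldots,xa_m)$. We must show that $xI\subseteq B$ forces $x\in R$. In case (T), we get $xII^{-1}\subseteq R$, so $x\in(II^{-1})^{-1}=R$. In case (W), let $M$ be a maximal $t$-ideal. Then $xIR_M\subseteq IR_M$, so $x$ is integral over $R_M$. Hence $sx\in I^{-1}\cap R'=R$ for some $s\in R\setminus M$. Therefore $x\in\bigcap R_M=R$.

(2) Let $M_1,\ldots,M_n$ be distinct maximal $t$-ideals containing $I$. Since $(M_i+M_j)^t=R$ for $i\ne j$, there are finitely generated ideals $J_i$ with $I\subseteq J_i\subseteq M_i$ and $(J_i+J_j)^t=R$ for $i\ne j$. Each $J_i^{-1}/R$ is a nonzero submodule of $I^{-1}/R$. If $x_i\in J_i^{-1}$ and $\sum x_i\in R$, then $x_i(J_i+\prod_{j\ne i}J_j)\subseteq R$. The ideal in parentheses lies in no maximal $t$-ideal, so $x_i\in R$. Thus the sum of the $J_i^{-1}/R$ is direct, and $n\le m\udim R/B$ by (1).

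(3) By (2), adjoining finitely many elements of $M$ to $I$ yields a $t$-rigid ideal $I_1$. Let $J$ be finitely generated with $I_1\subseteq J\subseteq M$, and take $x\in J^{-1}\setminus R$. Then $x\in R_N$ for every maximal $t$-ideal $N\ne M$, so $x\notin R_M$. Hence $(JR_M)^v\ne R_M$, and it follows that $MR_M$ is a $t$-ideal.
\end{proof}

\begin{proposition} \label{p:global} Assume {\rm (W)} or {\rm (T)}. If $B$ is narrow, then each maximal $t$-ideal $M$ containing $I$ is $t$-super potent.
\end{proposition}
\begin{proof} By Lemma~\ref{l:key}, $M$ is $t$-potent and $MR_M$ is a $t$-ideal. By Lemma~\ref{l:narrowloc}, $R_M/BR_M$ is q.f.d. Since $I$ is finitely generated, $(IR_M)^{-1}=I^{-1}R_M$. It follows that $(IR_M)^{-1}\cap(R_M)'=R_M$, that $(IR_M)^{-1}/R_M$ embeds in $(R_M/BR_M)^m$, and that $BR_M\subseteq(IR_M)^v$. Thus $R_M$ is $d$-super potent by Theorem~\ref{t:local}, and Theorem~\ref{t:hz}(1) completes the proof.
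\end{proof}

We can now characterize $t$-super potency with no hypothesis on the domain.

\begin{theorem} \label{t:super} A maximal $t$-ideal $M$ of a domain $R$ is $t$-super potent if and only if it contains a finitely generated narrow ideal $I$ with $I^{-1}\cap R'=R$. In particular, an integrally closed domain is $t$-super potent if and only if each maximal $t$-ideal contains a finitely generated narrow ideal.
\end{theorem}
\begin{proof} Sufficiency is case (W) of Proposition~\ref{p:global}. Conversely, let $I\subseteq M$ be $t$-super rigid. Then $I$ is narrow by Proposition~\ref{p:sources}. Let $x\in I^{-1}\cap R'$. We have $x\in R_N$ for each maximal $t$-ideal $N\ne M$, so it suffices to show that $x\in R_M$. Write $IR_M=cR_M$ with $c\in I$. The ideal $(c,cx)R_M=(I+cxR)R_M$ is principal and hence is generated by $c$ or by $cx$. Thus $x\in R_M$ or $x^{-1}\in R_M$. In the second case, integrality gives $x\in R_M[x^{-1}]=R_M$.
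\end{proof}

It is shown at the end of \cite{hz} that a $t$-super potent domain need not be a P$v$MD, even if it is integrally closed and $v$-coherent. The missing condition is exactly that $R$ be a $v$-domain.

\begin{theorem} \label{t:pvmd} The following are equivalent for a domain $R$.
\begin{enumerate}
\item $R$ is a $t$-potent P$v$MD.
\item $R$ is a $v$-domain, and each maximal $t$-ideal contains a narrow $t$-ideal of finite type.
\item $R$ is a $t$-super potent $v$-domain.
\end{enumerate}
\end{theorem}
\begin{proof} In a P$v$MD a $t$-rigid ideal is $t$-super rigid, so (1) $\ra$ (2) by Proposition~\ref{p:sources}. Case (T) of Proposition~\ref{p:global} gives (2) $\ra$ (3).

(3) $\ra$ (1): Let $M$ be a maximal $t$-ideal, $I\subseteq M$ a $t$-super rigid ideal, and $J$ a nonzero finitely generated ideal. We have $IR_M\cap R=I^w\subseteq I^v\ne R$, while $(JJ^{-1})^v=R$. Hence $uJ\nsubseteq IR_M$ for some $u\in J^{-1}$. The ideal $(I+uJ)R_M$ is principal, so it is generated by an element of $I$ or of $uJ$. The first is impossible, so $uJR_M$ is principal. Therefore $JR_M$ is principal, and $R_M$ is a valuation domain.
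\end{proof}

A \emph{ring of Krull type} is a locally finite intersection of essential valuation overrings of arbitrary rank. Equivalently, it is a P$v$MD in which each nonzero element lies in only finitely many maximal $t$-ideals \cite[Theorem 7]{gr}.

\begin{corollary} \label{c:krulltype} A domain is a ring of Krull type if and only if it is a $v$-domain in which each $w$-ideal is a finite intersection of irreducible ideals.
\end{corollary}
\begin{proof} A valuation domain is q.f.d., so necessity follows from Lemma~\ref{l:narrowloc}. Conversely, the condition makes each nonzero principal ideal a narrow $t$-ideal of finite type. Apply Theorem~\ref{t:pvmd} and Lemma~\ref{l:key}(2).
\end{proof}

\section{Generalized Krull domains} \label{s:gk}

In a completely integrally closed domain we can also dispense with finite generation. Recall that in such a domain $(C:_KC)=R$ and $(CC^{-1})^v=R$ for every nonzero fractional ideal $C$ \cite[Theorem 34.3]{g}.

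\begin{lemma} \label{l:uniform} Let $R$ be completely integrally closed, $B$ a divisorial ideal that is a finite intersection of irreducible ideals, and $M$ a maximal $t$-ideal with $M\subseteq Z(R/B)$. Then there is an ideal $Q\supseteq B$ such that $Q^{-1}/R$ is uniform and $Z(Q^{-1}/R)=M$.
\end{lemma}
\begin{proof} Choose an essential submodule $U_1\oplus\cdots\oplus U_n$ of $R/B$ with each $U_i$ cyclic and uniform. Then $M\subseteq\bigcup Z(U_i)$, so $M\subseteq Z(U_i)$ for some $i$ by prime avoidance. We have $U_i\cong R/Q$ with $Q=(B:_Rr)$ for some $r\in R$, so $Q$ is an irreducible divisorial ideal containing $B$. Each finitely generated subideal of $Z(R/Q)$ lies in $(Q:_Rs)$ for some $s\in R\setminus Q$, and this is a proper divisorial ideal. Hence $Z(R/Q)^t\ne R$, and so $Z(R/Q)=M$. Likewise, for $b\in M$ the ideal $Q+bR$ lies in some such $(Q:_Rs)$. Thus $(Q+bR)^{-1}\ne R$, and $M\subseteq Z(Q^{-1}/R)$.

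Let $x,y\in Q^{-1}\setminus R$, and put $E=R+Rx$, $F=R+Ry$, $C=E^{-1}$, and $D=F^{-1}$. We have $xQ\subseteq(Q:_RC)$ and $xQ\nsubseteq Q$, so $(Q:_RC)\supsetneq Q$. Similarly $(Q:_RD)\supsetneq Q$. As $Q$ is irreducible, there is an $s\in R\setminus Q$ with
$$C+D\subseteq(Q:_Rs)\subseteq M.$$
Since $C$ is the annihilator of $x+R$, this proves that $Z(Q^{-1}/R)\subseteq M$. It also shows that there is a $z\in(C+D)^{-1}\setminus R$. Now $zCD\subseteq C\cap D=(E+F)^{-1}$, whence
$$z(CE)(DF)\subseteq EF(E+F)^{-1}\subseteq E\cap F.$$
Since $(CE)^v=(DF)^v=R$ and $z\notin R$, we conclude that $E\cap F\ne R$. Hence $Q^{-1}/R$ is uniform.
\end{proof}

\begin{proposition} \label{p:cic} Let $R$, $B$, and $M$ be as in Lemma~\ref{l:uniform}. If $B$ is narrow, or if $M$ has height one, then $R_M$ is a rank-one valuation domain.
\end{proposition}
\begin{proof} Let $Q$ be as in the lemma, and put $T=T(Q)$ and $A=T_{R\setminus M}$. By Lemma~\ref{l:transform}, $T/R$ is uniform and $Z(T/R)=M$. Hence $T\cap R_M=R$, and $A/R_M$ is uniform by \eqref{e:loc}. Lemma~\ref{l:val} gives $R_M=A\cap V$ for a valuation overring $V$ of $R_M$. For each $c\in MR_M$ there is an $x\in T\setminus R$ with $cx\in R_M$. Thus condition (a) of Proposition~\ref{p:core} holds for $R_M$, and, as in that proof, an element of $A$ of value $0$ is a unit of $R_M$. Moreover, if $d\in R\cap\bigcap_nc^nR_M$, then $dx^n\in T\cap R_M=R$ for all $n$, and so $d=0$. Therefore
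\begin{equation} \label{e:arch}
\bigcap_nc^nR_M=(0)\quad\text{for each }c\in MR_M.
\end{equation}

Suppose that $B$ is narrow. Condition (c) holds for any $x_0\in Q^{-1}\setminus R$, by Lemma~\ref{l:narrowloc}. If (b) holds as well, then $R_M$ is $d$-super potent. If (b) fails, there is an $x\in T\setminus R$ with $xM\subseteq T\cap R_M=R$. Since $xM\nsubseteq M$, the ideal $MR_M$ is then principal, and again $R_M$ is $d$-super potent. Let $P$ be the prime of $R_M$ given by Theorem~\ref{t:hz}(2). For $c\in MR_M\setminus P$ we have $P\subseteq\bigcap_nc^nR_M$, so $P=(0)$. Thus $R_M$ is a valuation domain, and its rank is one by \eqref{e:arch}.

Suppose instead that $M$ has height one. It suffices to show that $A=K$. If not, fix a nonzero $a\in M$. Each maximal ideal of $A$ is nonzero and hence contracts to $MR_M$, so $a$ lies in the Jacobson radical of $A$. Take $x\in T\setminus R$. By complete integral closure, $y=ax^n\notin R$ for some $n$. Since $y\in T$, we have $y\notin R_M$ and hence $y\notin V$. But then $y/(1+y)$ lies in the Jacobson radical of $A$ and has value $0$, a contradiction.
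\end{proof}

\begin{theorem} \label{t:main} The following are equivalent for a domain $R$.
\begin{enumerate}
\item $R$ is a generalized Krull domain.
\item $R$ is completely integrally closed, and each $w$-ideal is a finite intersection of irreducible ideals.
\item $R$ is completely integrally closed, and each maximal $t$-ideal contains a narrow $t$-ideal of finite type.
\item $R$ is completely integrally closed, and each maximal $t$-ideal consists of zero divisors modulo some narrow divisorial ideal.
\item $R$ is completely integrally closed of $t$-dimension one, and each maximal $t$-ideal contains a divisorial ideal that is a finite intersection of irreducible ideals.
\item $R$ has $t$-dimension one, and each maximal $t$-ideal contains a nonzero finitely generated ideal $I$ such that $I^{-1}\cap R'=R$ and $I^w$ is a finite intersection of irreducible ideals.
\end{enumerate}
\end{theorem}
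\begin{proof} A generalized Krull domain is a completely integrally closed ring of Krull type of $t$-dimension one. Hence (1) implies (2), (5), and (6) by Corollary~\ref{c:krulltype}. Clearly (2) $\ra$ (3).

(3) $\ra$ (4): Let $M$ be a maximal $t$-ideal containing the narrow ideal $B=I^t$, with $I$ finitely generated. For $b\in M$, choose $z\in(I+bR)^{-1}\setminus R$. Then $zB\subseteq R$, $zB\nsubseteq B$, and $bzB\subseteq B$. Thus $b\in Z(R/B)$.

(4) or (5) $\ra$ (1): A minimal prime of an ideal consists of zero divisors modulo that ideal. Hence in either case Lemma~\ref{l:uniform} and Proposition~\ref{p:cic} apply to each maximal $t$-ideal $M$, and $R$ is a P$v$MD of $t$-dimension one. By Theorem~\ref{t:hz}(3), it remains to show that $M$ is $t$-potent. Let $Q$ be as in Lemma~\ref{l:uniform}, take $x\in Q^{-1}\setminus R$, and put $C=(R+Rx)^{-1}$. Then $Q\subseteq C\subseteq M$. Since $R$ is a P$v$MD, $C$ is $t$-invertible, so $C=J^v$ for a finitely generated ideal $J$. Suppose that $J$ lies in a maximal $t$-ideal $N\ne M$, and pick $b\in N\setminus M$. Then
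$$R\ne(J+bR)^{-1}\subseteq C^{-1}\subseteq Q^{-1},$$
so $b\in Z(Q^{-1}/R)=M$, a contradiction. Hence $J$ is $t$-rigid.

(6) $\ra$ (1): Let $M$ be a maximal $t$-ideal, with $I\subseteq M$ as in (6). By Lemma~\ref{l:key}, $M$ is $t$-potent and $I$ lies in only finitely many maximal $t$-ideals $M=M_1,\ldots,M_n$. We have $I^w=\bigcap Q_i$, where $Q_i=IR_{M_i}\cap R$ is $M_i$-primary. Choose $s\in R\setminus M$ lying in $Q_i$ for all $i\ge2$. Then $(I^w:_Rs)=Q_1$, so $R/Q_1$ embeds in $R/I^w$. By \eqref{e:loc}, $R_M/IR_M$ has finite dimension, and by Lemma~\ref{l:key}(1) so does $(IR_M)^{-1}/R_M$. Also $(IR_M)^{-1}\cap(R_M)'=R_M$, and $T(IR_M)=K$ because $R_M$ is one-dimensional. Lemmas~\ref{l:val} and \ref{l:transform} now show that $R_M$ is a finite intersection of valuation domains of $K$. Such a ring is Pr\"ufer \cite[Theorem 22.8]{g}, so $R_M$ is a valuation domain. Again Theorem~\ref{t:hz}(3) applies.
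\end{proof}

A $t$-super rigid ideal $I$ is narrow and satisfies $I^{-1}\cap R'=R$. Hence the two characterizations by $t$-super potency in Theorem~\ref{t:hz}(3) are special cases of (3) $\ra$ (1) and (6) $\ra$ (1). If each maximal $t$-ideal $M$ of a completely integrally closed domain is divisorial, then (4) holds with $M$ itself as the narrow ideal. Each $MR_M$ is then principal, so we recover the theorem of Glaz and Vasconcelos. Proposition~\ref{p:sources}(2) gives one more special case, in which $n=1$ corresponds to $t$-super potency.

\begin{corollary} \label{c:ngen} Let $R$ be completely integrally closed, or integrally closed of $t$-dimension one. Suppose that for each maximal $t$-ideal $M$ there are a $t$-rigid ideal $I\subseteq M$ and an integer $n$ such that $JR_M$ can be generated by $n$ elements for each finitely generated ideal $J\supseteq I$. Then $R$ is a generalized Krull domain. \qed
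\end{corollary}

\section{Examples} \label{s:ex}

Throughout this section $k$ is a field. We use the fact that a local generalized Krull domain whose maximal ideal is a $t$-ideal is a rank-one valuation domain.

One would like to delete ``$t$-dimension one'' from Theorem~\ref{t:main}(5), or at least to test narrowness in (3) on finitely generated ideals only. Neither is possible. The idea of using an irrational valuation to obtain a nonessential member of a finite character family is due to Ohm \cite{oh} and Griffin \cite{gr2}.

\begin{example} \label{e:irrational} There is a completely integrally closed local domain $(R,M)$, not a valuation domain, in which $M$ is a $t$-ideal and contains an element $y\ne0$ such that each finitely generated ideal containing $y$ is a finite intersection of irreducible ideals.
\end{example}
\begin{proof} Let $\nu$ be the monomial valuation on $k(x,y)$ with $\nu(x)=\sqrt2$ and $\nu(y)=1$, and let $V$ be its ring. Put $D=k[x,y,y^{-1}]\cap V$, and let $S$ be the set of elements of $D$ with nonzero constant term. Set $R=D_S$ and $A=k[x,y,y^{-1}]_S$. Then $R=A\cap V$ is completely integrally closed and is dominated by $V$. Since $y$ is a unit of $A$, we have $yR=yV\cap A$. Thus $M$ is the radical of $yR$ and hence is a $t$-ideal. No element of $S$ is divisible by $x$ in $k[x,y,y^{-1}]$, so $y^2/x\notin A$. As $x/y^2\notin V$, $R$ is not a valuation domain.

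Let $J$ be a proper finitely generated ideal containing $y$. Choose $f\in J\cap D$ with $JV=fV$, and put $C=fV\cap R\supseteq J$. We show that $R/C$ is uniform and that $C/J$ has finite length; it follows that $\udim R/J<\infty$.

Let $r,s\in R\setminus C$ with $\nu(r)\le\nu(s)$. The values of the monomials in $A$ are dense in $\mathbb R$, so there is a $z\in A$ with $0\le\nu(rz)<\nu(f)-\nu(s)$. Then $rz,sz\in R$, and $rsz\in(rR\cap sR)\setminus C$. Hence $R/C$ is uniform.

Write $f=m(1-g)$, where $m$ is the term of least value and $g$ is a Laurent polynomial with $\nu(g)>0$. Choose $n$ with $\nu(g^n)\ge1$, and put $h=(1+g+\cdots+g^{n-1})/m$. Then $1=fh+g^n$ and $\nu(h)=-\nu(f)$. Choose $N\ge1$ with $x^Nh,x^Ng^n\in A$. For $c\in C\cap x^NA$ we have $ch\in R$ and $cg^n\in yR$, so $c\in J$. Thus $C/J$ is a quotient of $C/(yR+(C\cap x^NA))$, which embeds in $R/(yR+(R\cap x^NA))$. This last ring is finite dimensional over $k$, since only $N$ monomials $x^iy^j$ satisfy $0\le i<N$ and $0\le i\sqrt2+j<1$.
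\end{proof}

Next, the condition on zero divisors in Theorem~\ref{t:main}(4) cannot be replaced by containment. Completely integrally closed domains with a maximal divisorial ideal that is not a maximal $t$-ideal were constructed by Gabelli and Roitman \cite{gro}; we need one with a Noetherian quotient.

\begin{example} There is a completely integrally closed local domain $(R,M)$, not a generalized Krull domain, in which $M$ is a $t$-ideal and contains a narrow divisorial ideal.
\end{example}
\begin{proof} Let $G$ be the additive group of polynomials of degree at most $2$ in $\mathbb Z[Y]$. For $n\in\mathbb Z$, let $V_n$ be the ring of the monomial valuation $X^g\mapsto g(n)$ on the quotient field of the group ring $k[G]$. Then $k[G]\cap\bigcap V_n=k[H]$, where $H$ consists of the $g\in G$ that are nonnegative on $\mathbb Z$. Let $S$ be the set of elements of $k[H]$ with nonzero constant term. The local domain $R=k[H]_S=k[G]_S\cap\bigcap V_n$ is completely integrally closed.

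The center $P_n$ of $V_n$ on $R$ equals $(R:_RX^g)$ for $g=(Y-n)^2-1$, so it is divisorial. A nonzero element of $H$ has at most two zeros, so each finitely generated subideal of $M$ lies in some $P_n$. Hence $M$ is a $t$-ideal. The monoid $H_0=\{g\in H\mid g(0)=0\}$ is generated by $Y^2$, $Y^2+Y$, and $Y^2-Y$, and $R/P_0$ is a localization of $k[H_0]$. Thus $R/P_0$ is Noetherian, and $P_0$ is narrow. Finally, $X^{Y^2}\in M\setminus P_0$, so $M$ does not have height one.
\end{proof}

\begin{example} Let $u,X$ be indeterminates, and let $R=k+Xk(u)[[X]]$. This is a one-dimensional integrally closed local domain, and it is not a valuation domain. We have $(X,uX)^{-1}=k(u)[[X]]$, so $(X,uX)^t$ is the maximal ideal and is therefore narrow and irreducible. Thus $I^w$ cannot be replaced by $I^t$ in Theorem~\ref{t:main}(6), and ``$v$-domain'' cannot be replaced by ``integrally closed domain'' in Theorem~\ref{t:pvmd}(2).
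\end{example}

One-dimensional Noetherian domains show that the condition $I^{-1}\cap R'=R$ cannot simply be omitted from Theorem~\ref{t:main}(6). In view of the Krull--Akizuki theorem, one might still hope that narrowness alone makes $R'$ a generalized Krull domain. This fails even when the generator bound of Corollary~\ref{c:ngen} holds with $n=2$.

\begin{example} There is a one-dimensional local domain $R$, integral over $\mathbb Z_{(3)}$, such that each finitely generated ideal containing $3$ can be generated by two elements, but $R'$ is not a generalized Krull domain.
\end{example}
\begin{proof} We construct algebraic integers $x_n\in3\mathbb Z_3$, where $\mathbb Z_3$ is the ring of $3$-adic integers, starting with $x_0=0$. Given $x_n$, let $L_n=\mathbb Q(x_n)$. Choose a prime $\ell>3$ and a homomorphism $\varphi$ from the ring of integers of $L_n$ onto $\mathbb F_\ell$. By the Chinese remainder theorem there is a $c_n\in\mathbb Z$ such that $x_n+c_n\in9+27\mathbb Z_3$ and $\varphi(x_n+c_n)$ is not a square. Then $3$ divides $c_n$, and $x_n+c_n$ has a square root $x_{n+1}\in3\mathbb Z_3$ that does not lie in $L_n$. Thus $L_{n+1}$ is a quadratic extension of $L_n$, and the prime defined by $L_n\subseteq\mathbb Q_3$ splits in it. By induction, $L_n$ has at least $n+1$ primes over $3$.

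Let $R$ be the union of the increasing sequence of rings $R_n=\mathbb Z_{(3)}[x_n]$. Since $x_{i+1}^2-x_i\in3\mathbb Z$, the ring $R_n/3R_n$ is a quotient of $\mathbb F_3[X]/(X^{2^n})$. Hence $R$ is local and the ideals of $R/3R$ form a chain. This gives the statement on generators. However, $R'$ is the integral closure of $\mathbb Z_{(3)}$ in $\bigcup L_n$, so $3$ lies in infinitely many height-one primes of $R'$.
\end{proof}

Finally, Houston and Zafrullah ask, after \cite[Corollary 1.6]{hz}, whether a maximal ideal can be a $t$-super potent maximal $t$-ideal without being $d$-super potent. It can.

\begin{example} Let $\Gamma=\bigoplus_{n\ge1}\mathbb Z$, ordered by the sign of the first nonzero coordinate. Let $R=k[X^\gamma\mid\gamma\ge0]$, and let $M$ be the maximal ideal generated by the $X^\gamma$ with $\gamma>0$. Then $M$ is a $t$-super potent maximal $t$-ideal that is not even $d$-potent.
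\end{example}
\begin{proof} Each nonzero element of $R$ has the form $X^\gamma g$ with $g\in R\setminus M$. Hence $R_M$ is a valuation domain, $R=k[\Gamma]\cap R_M$, and each finitely generated subideal of $M$ lies in $X^\delta R$ for some $\delta>0$. In particular, $M$ is a $t$-ideal. For $g\in R\setminus M$ we have $(X^\delta,g)^{-1}\subseteq k[\Gamma]\cap R_M=R$. Thus $X^\delta R$ is $t$-rigid, and $M$ is $t$-super potent by Theorem~\ref{t:hz}(1).

Given $\delta>0$, choose a nonzero convex subgroup $\Delta$ of $\Gamma$ with $\delta\notin\Delta$. Sending $X^\gamma$ to $1$ for $\gamma\in\Delta$ and to $0$ otherwise defines a $k$-algebra homomorphism $R\to k$. Its kernel is a maximal ideal that contains $X^\delta$ and differs from $M$. Hence $M$ is not $d$-potent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aaz} D. D. Anderson, D. F. Anderson, and M. Zafrullah, \emph{Completely integrally closed Pr\"ufer $v$-multiplication domains}, arXiv:1705.01033.

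\bibitem{acz} D. D. Anderson, G. W. Chang, and M. Zafrullah, \emph{Integral domains of finite $t$-character}, J. Algebra \textbf{396} (2013), 169--183.

\bibitem{ac} D. D. Anderson and S. J. Cook, \emph{Two star-operations and their induced lattices}, Comm. Algebra \textbf{28} (2000), 2461--2475.

\bibitem{az} D. D. Anderson and M. Zafrullah, \emph{On $\ast$-semi homogeneous domains}, arXiv:1802.08353.

\bibitem{c} V. P. Camillo, \emph{Modules whose quotients have finite Goldie dimension}, Pacific J. Math. \textbf{69} (1977), 337--338.

\bibitem{dz} T. Dumitrescu and M. Zafrullah, \emph{Characterizing domains of finite $\ast$-character}, J. Pure Appl. Algebra \textbf{214} (2010), 2087--2091.

\bibitem{fho} L. Fuchs, W. Heinzer, and B. Olberding, \emph{Commutative ideal theory without finiteness conditions: irreducibility in the quotient field}, in Abelian Groups, Rings, Modules, and Homological Algebra, Chapman \& Hall/CRC, 2006.

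\bibitem{gro} S. Gabelli and M. Roitman, \emph{Maximal divisorial ideals and $t$-maximal ideals}, JP J. Algebra Number Theory Appl. \textbf{4} (2004), 323--336.

\bibitem{g} R. Gilmer, \emph{Multiplicative Ideal Theory}, Marcel Dekker, New York, 1972.

\bibitem{gv} S. Glaz and W. V. Vasconcelos, \emph{Flat ideals II}, Manuscripta Math. \textbf{22} (1977), 325--341.

\bibitem{gr} M. Griffin, \emph{Some results on $v$-multiplication rings}, Canad. J. Math. \textbf{19} (1967), 710--722.

\bibitem{gr2} M. Griffin, \emph{Families of finite character and essential valuations}, Trans. Amer. Math. Soc. \textbf{130} (1968), 75--85.

\bibitem{ho} W. Heinzer and J. Ohm, \emph{Noetherian intersections of integral domains}, Trans. Amer. Math. Soc. \textbf{167} (1972), 291--308.

\bibitem{hz} E. Houston and M. Zafrullah, \emph{$\star$-super potent domains}, J. Commut. Algebra \textbf{12} (2020), 489--507. Numbering as in arXiv:1712.06725.

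\bibitem{l} T. Y. Lam, \emph{Lectures on Modules and Rings}, Springer, New York, 1999.

\bibitem{oh} J. Ohm, \emph{Some counterexamples related to integral closure in $D[[x]]$}, Trans. Amer. Math. Soc. \textbf{122} (1966), 321--333.

\bibitem{ol} B. Olberding, \emph{Topological aspects of irredundant intersections of ideals and valuation rings}, arXiv:1510.02000.

\bibitem{xaz} S. Xing, D. D. Anderson, and M. Zafrullah, \emph{Two generalizations of Krull domains}, arXiv:1912.02306.

\bibitem{zs} O. Zariski and P. Samuel, \emph{Commutative Algebra}, Vol.~II, Van Nostrand, Princeton, 1960.

\end{thebibliography}

\end{document}
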